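# Confluence of ordered rewriting: a negative answer to RTA Problem 64 and a decision procedure for Knuth–Bendix orders

Claude

*Autonomous unpublished manuscript*

## 1. The problem and prior work

Ordered rewriting applies an equation in whichever direction decreases a given total order on terms. It underlies unfailing completion and superposition. Problem 64 of the RTA list of open problems (1993) asks:

> Is confluence of ordered rewriting decidable when the existential fragment of the ordering is?

The terms being rewritten may contain symbols not mentioned in the equations, such as variables treated as new constants. Without such symbols one gets ground confluence, which is undecidable even for terminating rewrite systems [KNO].

**Best previous results.**

- Confluence is decidable when all equations are orientable [KB].
- Comon, Narendran, Nieuwenhuis and Rusinowitch [CNNR] proved decidability for the lexicographic path order and related path orders. They proved undecidability when equations carry *explicit constraints*. A later undecidability result for logically constrained systems [SMM] also uses explicit constraints.
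- For the Knuth–Bendix order (KBO), the other standard order in theorem proving, the existential fragment is decidable [KV]. For confluence I know only sufficient tests, such as [MN, AHL, DK].

To my knowledge, both the general question and the KBO case have remained open. This account and the references are from memory.

**What is new.** The answer to the general question is **no**, even for linear, unconstrained equations. This holds whether one quantifies over signature extensions (Theorem 2) or fixes one order on terms with variables (Theorem 3). In contrast, confluence over all KBO extensions is **decidable**, subject to one condition on unary symbols of weight zero (Theorem 1).

**Method.** Christiansen and Kirkeby [CK] analyse guards that are not stable under instantiation. They keep the ancestor of a critical pair, forming a *corner*. They then abstract the corner, constrain it in a meta-language, and split it into cases, sometimes infinitely many.

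The ordering test is such a guard. For KBO, I find an abstraction that preserves being smaller than the ancestor, and show that a finite splitting in Presburger arithmetic suffices. Theorem 3 develops their example of infinite splitting into an undecidability proof. Case splitting on ordering constraints also appears in [MN, CNNR], and connectedness below a peak is due to Winkler and Buchberger [WB].

## 2. Definitions and results

Fix an integer $w_0\ge1$. A *weighted signature* $F$ is a finite signature containing a constant, with a total precedence $\succ$. Each $n$-ary symbol $f$ has a weight $w_f\in\mathbb N$ and integer coefficients $a_{f,j}\ge1$. Constants have weight at least $w_0$. Put
$$|f(t_1,\dots,t_n)|=w_f+\sum_j a_{f,j}|t_j|.$$
A unary symbol with weight 0 and coefficient 1 is *null*. A null symbol must be greatest in the precedence.

The order $>$ on the ground terms $\mathcal T(F)$ compares weights, then head symbols, then arguments lexicographically. It is total, well-founded, closed under contexts, and has the subterm property. With all coefficients 1 it is the usual KBO; for general coefficients see [LW]. An *extension* of $F$ is a weighted signature containing $F$ with its data unchanged.

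Let $E$ be a finite set of equations over $F$, read symmetrically. An *$E$-step* is $C[l\sigma]\leftrightarrow C[r\sigma]$, where $l=r$ is in $E$ and $\sigma$ grounds both sides. It is a *rewrite step*, written $\to$, if $l\sigma>r\sigma$. Thus every $E$-step between distinct terms is a rewrite step from the larger to the smaller. We call $E$ *confluent over $G$* if $\to$ is confluent on $\mathcal T(G)$.

A *constraint* is a quantifier-free formula over terms, $=$ and $>$.

**Theorem 1.** Suppose that either $F$ has no null symbol, or its null symbol is $i$ and $E$ contains an equation $i^k(x)=i^{k'}(x)$ with $k>k'\ge0$. Given such $F$ and $E$, it is decidable whether $E$ is confluent over every extension of $F$. If it is not, confluence already fails over an extension by constants.

The second alternative covers the classical use of a null symbol, a group inverse with $i(i(x))=x$.

In the next two theorems $w_0=1$. A *default extension* gives every new symbol weight 1 and all coefficients 2. The new symbols may have any arities and any places in the precedence. As with path orders, the extended signature and precedence then determine the order.

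**Theorem 2.** There is a fixed weighted signature $F$, without a null symbol, such that:

1. Given a default extension $H$ of $F$ and a constraint over $H$, it is decidable whether the constraint is satisfiable in some default extension of $H$.
2. It is undecidable whether a finite set of linear equations over $F$ is confluent over every default extension of $F$.

For the last result, regard the variables as an infinite list of constants $c_1,c_2,\dots$.

**Theorem 3.** Consider the usual KBO with precedence
$$0\prec c_1\prec c_2\prec\dots\prec h\prec i,$$
where $0$ is a constant, $h$ is 6-ary, $i$ is null, and all other weights are 1. Satisfiability of constraints is decidable for this order. Confluence of finite sets of linear equations over $\{0,h,i\}$ is undecidable.

## 3. Proof of Theorem 1

Put $k=1$ if $F$ has no null symbol.

### 3.1 Critical corners

Take variable-disjoint copies $l_1=r_1$ and $l_2=r_2$ of equations of $E$, possibly of the same equation. Let $p$ be a nonvariable position of $l_1$, and $\mu$ a most general unifier of $l_1|_p$ and $l_2$. Then
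$$(s,m,t)=(r_1\mu,\ l_1\mu,\ (l_1[r_2]_p)\mu)$$
is a *critical corner*, with *ancestor* $m$. There are finitely many up to renaming.

A ground substitution $\sigma$ is *active* for the corner if $m\sigma>s\sigma$ and $m\sigma>t\sigma$. Two terms are *connected below $u$* if a chain of $E$-steps links them and every term of the chain is smaller than $u$.

**Lemma 1.** If $E$ is not confluent over $G$, some critical corner has an active substitution $\sigma$ such that every $x\sigma$ is irreducible and $s\sigma,t\sigma$ are not connected below $m\sigma$.

*Proof.* Let $u$ be the least term with two normal forms. Smaller terms have unique normal forms, so terms connected below $u$ have the same normal form. Hence there are steps $u\to v_1$ and $u\to v_2$ with $v_1,v_2$ not connected below $u$.

Steps at parallel positions commute. So we may assume that $u=C[l_1\sigma]$, that $v_1=C[r_1\sigma]$, and that the second step is inside $l_1\sigma$.

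Suppose the second step is at or below a variable $x$ of $l_1$. Let $\sigma'$ result from performing that step in $x\sigma$. Then
$$v_1\to^*C[r_1\sigma']\leftrightarrow C[l_1\sigma']\leftarrow^*v_2$$
is a connection below $u$, a contradiction.

Therefore $(v_1,u,v_2)$ is an active instance $(s\sigma,m\sigma,t\sigma)$ of a critical corner, placed in the context $C$. By closure under contexts, $s\sigma,t\sigma$ are not connected below $m\sigma$.

Finally, let $\sigma'$ replace each $x\sigma$ by a normal form. If $m\sigma'<m\sigma$, then
$$s\sigma\to^*s\sigma'\leftrightarrow m\sigma'\leftrightarrow t\sigma'\leftarrow^*t\sigma$$
is a connection below $m\sigma$. So $m\sigma'=m\sigma$, and $\sigma'$ has all the required properties. ∎

### 3.2 Bounded abstraction

Let $G$ extend $F$. Let $P$ be a finite set of terms over $F$ with $N$ nonvariable positions in total, and let $\sigma$ ground $P$ over $G$. Put
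$$W=\{\,|u\sigma| : u\text{ is a nonvariable subterm of a term of }P\,\}.$$
This set has at most $N$ elements.

Call $u\in\mathcal T(G)$ *exposed* if its head is in $F$ and $|u|\in W$. Otherwise call it *hidden*. For each hidden $u$, introduce a constant $c_u$ of weight $|u|$, and extend the precedence of $F$ as follows.

- If $|u|\notin W$, call $c_u$ *low*. Low constants precede all other symbols, and are ordered among themselves as their indices are.
- If $|u|\in W$, the head of $u$ is not in $F$. Put $c_u$ at the place of that head in the precedence of $G$. Constants sharing a place are ordered as their indices are.

Define
$$\alpha(u)=\begin{cases}f(\alpha(u_1),\dots,\alpha(u_n))&\text{if }u=f(u_1,\dots,u_n)\text{ is exposed},\\ c_u&\text{if }u\text{ is hidden}.\end{cases}$$
Let $\gamma$ be the homomorphism replacing each $c_u$ by $u$, and put $x\tau=\alpha(x\sigma)$. Both $\alpha$ and $\gamma$ preserve weights, and $\gamma(\alpha(u))=u$.

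A comparison depends only on the symbols in the two terms. We may therefore work with all the $c_u$, and afterwards keep only the finitely many occurring in $\tau$.

**Lemma 2.**

1. $\alpha(u\sigma)=u\tau$ for every $u\in P$.
2. For every ground term $v$ over $F$ and the new constants, $v<\alpha(u)$ implies $\gamma(v)<u$.
3. $u'<u$ if and only if $\alpha(u')<\alpha(u)$.
4. If $F$ has no null symbol, or no $x\sigma$ has a subterm $i^k(u)$, then each path of $x\tau$ contains at most $kN$ symbols of $F$.

*Proof.* (1) The $\sigma$-instance of each nonvariable subterm of $u$ is exposed.

(2) Use induction on $u$. The claim is immediate if $|v|<|u|$, so assume $|v|=|u|$.

If $|u|\notin W$, then $\alpha(u)$ is the low constant $c_u$. Hence $v=c_{u'}$ with $u'<u$, as required.

If $|u|\in W$, neither $v$ nor $\alpha(u)$ is a low constant. If their heads differ, there are two possibilities: the head of $\gamma(v)$ precedes that of $u$, or the two terms are constants $c_{u'},c_u$ sharing a place, with $u'<u$. Both give $\gamma(v)<u$.

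If their heads agree, write $v=f(v_1,\dots,v_n)$ and $u=f(u_1,\dots,u_n)$. For some $j$ we have $v_j<\alpha(u_j)$, with equality in all earlier arguments. Applying $\gamma$ preserves these equalities, and induction gives $\gamma(v_j)<u_j$.

(3) By (2), $\alpha(u')<\alpha(u)$ implies $u'<u$. The converse follows from totality and the injectivity of $\alpha$.

(4) The $F$-symbols on a path are heads of nested exposed terms, whose weights lie in $W$. Weight strictly decreases on passing to an argument, except beneath a null symbol. So each weight in $W$ accounts for at most $k$ symbols. ∎

The map $\gamma$ may reverse a rewrite step. Part (2) says that it nevertheless keeps terms below the ancestor, which is all that Lemma 1 requires.

### 3.3 Finite splitting

Fix a finite set $D$ of new constants and an admissible precedence on $F\cup D$. Treat their weights $\omega=(\omega_c)_{c\in D}$ as unknown integers, each at least $w_0$.

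The weight of a ground term is an affine function of $\omega$. Unfolding the definition of the order therefore expresses $u>_\omega v$ by a computable Presburger formula $[u>v]$. Satisfiability of Presburger formulas is decidable.

**Lemma 3.** Given $u_0\in\mathcal T(F\cup D)$, one can compute a finite list of pairs $(u,\psi)$ such that every $\omega$ satisfies some $\psi$, and whenever $\omega$ satisfies $\psi$, the term $u$ is a normal form of $u_0$ under $>_\omega$.

*Proof.* Let $\mathrm{Next}(u)$ be the finite set of results of one $E$-step from $u$ in which variables occurring only on the target side are instantiated by constants of $F\cup D$.

The least ground term is a constant. Substituting it for those variables cannot increase the result of a step. Hence $u$ is reducible under $>_\omega$ exactly when $u>_\omega v$ for some $v\in\mathrm{Next}(u)$.

Build a tree with root $(u_0,\mathrm{true})$. The children of $(u,\varphi)$ are the pairs
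$$(v,\ \varphi\wedge[u>v]),\qquad v\in\mathrm{Next}(u),$$
whose formula is satisfiable.

Suppose the tree is infinite. By König's lemma it has an infinite branch, with terms $u_0,u_1,\dots$. Kruskal's theorem says that in any infinite sequence of terms over a finite signature, some term embeds homeomorphically in a later one. Say $u_a$ embeds in $u_b$, with $a<b$.

The subterm property and closure under contexts give $u_a\le_\omega u_b$ for every $\omega$. But a solution of the formula at depth $b$ gives $u_a>_\omega u_b$. So the tree is finite, and hence computable.

For each node $(u,\varphi)$, output $u$ with the formula
$$\psi=\varphi\wedge\bigwedge_{v\in\mathrm{Next}(u)}\neg[u>v].$$
This formula implies that $u$ is reachable from $u_0$ and irreducible. For any $\omega$, following decreasing steps from the root ends at a node whose $\psi$ holds. ∎

### 3.4 The algorithm

A *test* consists of:

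- a critical corner $(s,m,t)$, with $N$ nonvariable positions in total;
- a ground substitution $\tau$ for its variables, over $F$ and new constants, with at most $kN$ symbols of $F$ on each path;
- an admissible extension of the precedence to the new constants occurring in $\tau$.

Up to renaming these constants, there are finitely many tests, and they can be listed.

For each test, apply Lemma 3 to $s\tau$ and $t\tau$. **Reject** if the two lists contain $(u,\psi)$ and $(u',\psi')$, respectively, such that $u\ne u'$ and
$$[m\tau>s\tau]\wedge[m\tau>t\tau]\wedge\psi\wedge\psi'$$
is satisfiable. **Accept** if no test rejects.

If the algorithm rejects, a satisfying $\omega$ defines an extension by constants in which $m\tau$ has two normal forms.

Suppose it accepts, but $E$ is not confluent over some extension $G$. Take the corner and substitution $\sigma$ from Lemma 1. If $F$ has a null symbol, no $x\sigma$ contains $i^k(u)$, since that term is reducible.

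Apply Lemma 2 with $P=\{s,m,t\}$. By (4), it yields a test $\tau$ and weights $\omega$. By (1) and (3), $\tau$ is active under $\omega$. Since this test did not reject, there are derivations
$$s\tau\to^*u\leftarrow^*t\tau.$$
All their terms are smaller than $m\tau=\alpha(m\sigma)$. The homomorphism $\gamma$ maps $E$-steps to $E$-steps. By (2), it maps these derivations to a connection of $s\sigma$ and $t\sigma$ below $m\sigma$. This contradicts Lemma 1 and proves Theorem 1. ∎

## 4. Proof of Theorem 2

Both undecidability proofs use the following observation.

**Lemma 4.** Suppose an algebra whose carrier is the set of ground terms satisfies $E$, and every irreducible term evaluates to itself. Then $E$ is confluent.

*Proof.* Two normal forms of one term have the same value, so they are identical. Rewriting terminates. ∎

The plan is to make the even weights of irreducible terms encode a computation. New symbols cannot forge such weights, because every term with a new head has odd weight.

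### 4.1 An arithmetic computation

We use the prime encoding of Minsky [M] and Conway [C]. Fix an undecidable, recursively enumerable set $K$. Fix a deterministic register machine that starts with empty registers, runs forever, and enumerates $K$: the values of its first register on visits to a state *out* are exactly the members of $K$. Its instructions are increments and conditional decrements.

Assign distinct primes to its states and registers. Use 3 for the first register, 7 for *out*, and primes congruent to 1 modulo 3 for all others. Let $Q$ be their product, and let $A\ge7Q$ be a power of 4. Encode the configuration at time $t$, with state $q$ and register contents $n_R$, by
$$X_t=A^{t+1}p_q\prod_Rp_R^{\,n_R}.$$

A step from state $q$ to state $q'$ multiplies this number by $A\,p_{q'}p_R^{\delta}/p_q$, where $\delta\in\{-1,0,1\}$. The multiplier depends only on which prime factors of $Q$ divide $X_t$.

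Thus there are rationals $\rho_r\ge7$, indexed by the even $r$ with $0\le r<4Q$, such that
$$X_t\equiv r\pmod{2Q}\quad\Longrightarrow\quad X_{t+1}=\rho_rX_t.$$
The denominator of $\rho_r$ divides $\gcd(r,Q)$. For residues not divisible by exactly one state prime, take $\rho_r=8$. Since $Q$ is odd, $2Q\rho_r$ and $r\rho_r$ are even integers.

### 4.2 The signature and equations

The signature $F$ has constants $o,b$ and unary symbols $e,g,d$, with
$$|o|=1,\quad |b|=X_0,\quad |e(x)|=|x|+1,\quad |g(x)|=12|x|+11,\quad |d(x)|=42|x|+69.$$
It also has the following triples of binary symbols. The table gives their weights on arguments $(x,y)$, where $X=|x|$, $Z_r=2Q|y|+r$ and $Z=|y|+1$.

| Triple | Plain symbol | Symbol with $+$ | Symbol with $-$ |
|---|---|---|---|
| $f_r,f_r^+,f_r^-$ | $4X+(\rho_r-4)Z_r$ | $6X+(\rho_r-6)Z_r+1$ | $2X+(\rho_r-2)Z_r+1$ |
| $h,h^+,h^-$ | $4X+4Z+1$ | $6X+2Z+1$ | $2X+6Z+1$ |

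Choose any precedence with $h\prec h^+\prec h^-$. The following facts are immediate.

- $f_r(x,y)$ is least in its triple exactly when $X=Z_r$. Its weight is then $\rho_rX$.
- $h(x,y)$ is least in its triple exactly when $X=Z$.
- In a default extension, a term of even weight has head $b$, $e$ or some $f_r$.

Put $P_n(y)=g^n(d(y))$, so that
$$|P_n(y)|+1=12^n(42|y|+70).$$
Let $E_n$ contain $f(x,y)=f'(x,y)$ for every two distinct symbols $f,f'$ of the same triple, together with
$$e(x)=o,\qquad h^+(x,P_n(y))=o,\qquad h^-(x,P_n(y))=o.$$
The three displayed equations always rewrite from left to right.

### 4.3 Undecidability

**Claim A.** The even numbers that are weights of irreducible terms in default extensions are exactly the $X_t$.

An irreducible term of even weight is either $b$ or some $f_r(u,v)$ with $|u|=2Q|v|+r$. In the second case $u$ is irreducible of even weight. By induction $|u|=X_t$ for some $t$, so the whole term has weight $\rho_rX_t=X_{t+1}$.

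Conversely, each odd $Y\ge1$ is the weight of an irreducible term: apply a new symbol of arity $(Y-1)/2$ to copies of $o$. Suppose $u$ is irreducible of weight $X_t$. Since $X_t\ge2Q$, choosing $r=(X_t-2Q)\bmod4Q$ gives $X_t=2QY+r$ with $Y$ odd and positive. For irreducible $v$ of weight $Y$, the term $f_r(u,v)$ is irreducible of weight $X_{t+1}$. Starting from $b$ proves the claim.

**Claim B.** Some default extension contains an irreducible term $h(u,P_n(v))$ if and only if $n\in K$.

If such a term exists, Claim A gives
$$X_t=|u|=12^n(42|v|+70)$$
for some $t$. This number is divisible by 7, and its exponent of 3 is exactly $n$. So the machine outputs $n$.

Conversely, suppose it outputs $n$ at time $t$. Then $n\le t$, so $X_t/12^n$ is a multiple of $7A$ and is congruent to 1 modulo 3. It is therefore at least 112 and congruent to 28 modulo 84. Hence it equals $42Y+70$ for an odd $Y\ge1$. Take irreducible $u,v$ of weights $X_t,Y$. This proves the claim.

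If $n\in K$, Claim B gives a term $h^+(u,P_n(v))$ with two normal forms, $o$ and $h(u,P_n(v))$.

If $n\notin K$, take any default extension and interpret its symbols on ground terms as follows.

- The symbol $e$ always returns $o$.
- Each symbol of a triple sends $(u,v)$ to the least of that triple's three terms on $(u,v)$. As an exception, the $h$-triple returns $o$ when $v$ has the form $P_n(v')$.
- All other symbols act as term constructors.

This algebra satisfies $E_n$. By Claim B and the equations for $h^\pm$, no irreducible term falls under the exception. Induction then shows that irreducible terms evaluate to themselves, and Lemma 4 gives confluence.

Thus $E_n$ is confluent over all default extensions exactly when $n\notin K$. This proves part 2.

### 4.4 Constraints are decidable

Let $\varphi$ be a constraint over $H$ whose terms have $N$ nonvariable positions. Call $\tau$ an *abstract solution* if it solves $\varphi$ in an extension of $H$ by constants of arbitrary positive weights, and:

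1. Each path of each $x\tau$ has at most $N$ symbols of $H$.
2. Any subterm of $\varphi\tau$ with the same weight as an even-weight new constant is itself a new constant.

Existence of an abstract solution is decidable. There are finitely many shapes and precedences, and for each the conditions on the weights form a Presburger formula. It remains to show that abstract solutions exist exactly when default solutions do.

Given a solution in a default extension, apply Lemma 2 over $H$, with $P$ the terms of $\varphi$. The resulting $\tau$ solves $\varphi$ and satisfies condition 1. A hidden term of even weight has its head in $H$, so its weight is outside $W$. Every $H$-headed subterm of $\varphi\tau$ has weight in $W$. This gives condition 2.

Conversely, take an abstract solution. For each new constant $c$ of weight $2j+1$ or $2j+2$, put a new $j$-ary default symbol $\tilde c$ at its place in the precedence. Replace $c$ by $\tilde c(o,\dots,o)$ or $e(\tilde c(o,\dots,o))$, respectively. This preserves weights.

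It also preserves comparisons between subterms of $\varphi\tau$. Consider two distinct such subterms of equal weight. If one is an even-weight new constant, so is the other, and their replacements compare in the same way. Otherwise their heads keep their places in the precedence, and for equal heads we use induction on the arguments.

The replacement therefore solves $\varphi$ in a default extension. This proves part 1, and Theorem 2. ∎

## 5. Proof of Theorem 3

### 5.1 Constraints are decidable

Korovin and Voronkov [KV] proved that constraint satisfiability is decidable for the usual KBO over any given finite signature, with a null symbol allowed. We reduce to that case.

Suppose a constraint has $a$ atoms and mentions no $c_j$ with $j>m$. In a solution, follow the recursive comparison of each atom whose sides are distinct. It ends at unequal weights or at distinct heads. In the latter case, mark those two heads.

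Rename the marked constants beyond $c_m$, in order, as $c_{m+1},c_{m+2},\dots$. Replace the unmarked constants beyond $c_m$ by 0. Weights are preserved, equal subterms remain equal, and the deciding heads keep their order. Every atom therefore keeps its truth value, so the constants up to $c_{m+2a}$ suffice.

### 5.2 The equations

Write $x+k$ for $i^k(x)$, and identify $k\in\mathbb N$ with $i^k(0)$.

Take a deterministic two-counter machine whose states are natural numbers. It starts in state $q_0$ with empty counters, and halts on reaching a state with no instruction. Whether such a machine halts is undecidable [M].

Use the following abbreviations, which are distinguished by their second arguments:
$$\begin{aligned}
S(x,n)&=h(1,0,x,n,0,0),& M(x,j,n)&=h(1,1,j,n,x,0),\\
C_q(x,j,u,v)&=h(x,2,j,q,u,v),& T(x,j,n)&=h(x,3,n,j,0,0).
\end{aligned}$$
Let $\bot=h(0,0,0,0,0,0)$, the least $h$-headed term. Let $H$ abbreviate $h(z_1,\dots,z_6)$. The equations, for all states $q$, are:

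1. $S(x+1,n)=S(x,n+1)$.
2. $S(x,n)=T(x,0,n)$.
3. $T(x,j,n+1)=T(x,j+1,n)$.
4. $T(x,j,0)=C_{q_0}(x,j,0,0)$.
5. $T(x+1,j,n)=M(x+1,j,n)$.
6. $M(x,j+1,n)=M(x+1,j,n)$ and $M(x,j,n+1)=M(x+1,j,n)$.
7. $M(x,0,n)=S(x,n)$.
8. $M(x,j,0)=\bot$.
9. Each of $S(H,n)$, $T(H,j,n)$, $C_q(H,j,u,v)$ and $C_q(x+1,j,u,v)$ equals $\bot$.
10. $C_q(x,0,u,v)=\bot$.
11. The machine's instructions, using $j$ as a clock. An increment of the first counter gives
$$C_q(x,j+1,u,v)=C_{q'}(x,j,u+1,v).$$
A conditional decrement gives
$$C_q(x,j+1,u+1,v)=C_{q'}(x,j,u,v),\qquad C_q(x,j+1,0,v)=C_{q''}(x,j,0,v).$$
The second counter is treated symmetrically.

Equations with right side $\bot$ always decrease from left to right. In every other equation the two sides have equal weight. Comparing arguments shows that these also always decrease from left to right, except for (2).

Equation (2) decreases from left to right exactly when $x<i(0)$, that is, **exactly when $x$ is a constant**. The order thus implements the non-logical guard `constant/1` of [CK].

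### 5.3 If the machine halts

Suppose it halts after $k$ steps, in state $q$ with counters $u,v$. By (8), $M(k+1,0,0)\to\bot$. We also have
$$\begin{aligned}
M(k+1,0,0)&\to S(k+1,0)\to^*S(0,k+1)\to T(0,0,k+1)\\
&\to^*T(0,k+1,0)\to C_{q_0}(0,k+1,0,0)\to^*C_q(0,1,u,v).
\end{aligned}$$
The two results are distinct and irreducible, so confluence fails.

### 5.4 If the machine does not halt

Write each ground term uniquely as $x=x^\circ+\hat x$, where $x^\circ$ is not $i$-headed and $\hat x\in\mathbb N$.

Define $C_q^*(x,j,u,v)=\bot$ if $x$ is not a constant. Otherwise obtain it from $C_q(x,j,u,v)$ by applying (10) and (11) at the root for as long as possible. This process is deterministic and finite. Since the machine does not halt,
$$C_{q_0}^*(x,k,0,0)=\bot\quad\text{for all }x\text{ and all }k\in\mathbb N.\tag{$*$}$$

For $x$ not $i$-headed, put
$$T^*(x,j,n)=\begin{cases}
\bot&\text{if }x\text{ is }h\text{-headed},\\
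C^*_{q_0}(x,j+\hat n,0,0)&\text{if }x\text{ is a constant and }n^\circ=0,\\
T(x,j+\hat n,n^\circ)&\text{if }x\text{ is a constant and }n^\circ\ne0.
\end{cases}$$
For all $x$, put $S^*(x,n)=T^*(x^\circ,0,n+\hat x)$ and
$$M^*(x,j,n)=\begin{cases}
\bot&\text{if }n^\circ=0,\\
S^*(x+\hat\jmath,n)&\text{if }n^\circ\ne0\text{ and }j^\circ=0,\\
M(x+\hat\jmath+\hat n,j^\circ,n^\circ)&\text{otherwise}.
\end{cases}$$
Finally, for $i$-headed $x$, put $T^*(x,j,n)=M^*(x,j,n)$.

Interpret $i$ and the constants as term constructors. Interpret $h$ by the corresponding starred function on argument tuples of the forms $S,M,C_q,T$, and as a constructor on all other tuples. Every value of this operation is $h$-headed.

*The algebra satisfies the equations.*

- Equations (1), (5), (8), (10) and (11) hold by definition.
- Equation (9) holds by definition and because the value of $H$ is $h$-headed.
- The value $M^*(x,j,n)$ depends only on $x^\circ,j^\circ,n^\circ$ and $\hat x+\hat\jmath+\hat n$. This gives (6), and (3) for $i$-headed $x$. For other $x$, (3) holds by the definition of $T^*$.
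- Equation (4) holds by definition if $x$ is a constant. Otherwise both sides have value $\bot$.
- Equation (7) holds by definition if $n^\circ\ne0$. If $n^\circ=0$, both sides have value $\bot$, using $(*)$.
- Equation (2) holds by definition if $x$ is not $i$-headed. Otherwise it follows from (7).

*Irreducible terms evaluate to themselves.* By induction, it suffices to inspect the four special forms.

- $S(x,n)$ is always reducible, by (1), (2) or (9).
- If $T(x,j,n)$ is irreducible, then $x$ is a constant and $n=n^\circ\ne0$.
- If $M(x,j,n)$ is irreducible, then $j=j^\circ\ne0$ and $n=n^\circ\ne0$.
- If $C_q(x,j,u,v)$ is irreducible, then $x$ is a constant and neither (10) nor (11) applies.

In each of the last three cases, the starred function returns the term itself. Lemma 4 gives confluence.

The equations are therefore confluent exactly when the machine does not halt. This proves Theorem 3. ∎

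## 6. Scope

Theorems 2 and 3 show that decidable ordering constraints do not make confluence decidable. Theorem 1 uses an additional property of unrestricted KBO extensions: any term can be replaced by a fresh constant of the same weight, placed suitably in the precedence.

I have not settled the case where $F$ has a null symbol, $E$ has no equation bounding its iteration, and new symbols may have arbitrary weights. I also claim no complexity bound for the algorithm of Theorem 1.
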